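\documentclass[12pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Autgp}[1]{\mathbf{Aut}_{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}

\title{A short proof of the classification\\ of seminormal almost homogeneous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
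We give a short proof of Laurent's classification, over any field, of the
faithful actions with a dense orbit of smooth connected algebraic groups on
seminormal curves. It uses neither the structure theory of linear algebraic
groups, nor the theory of forms of the affine line, nor conductors.
\end{abstract}


\section{Introduction}

An algebraic group acting on a variety with a dense orbit divides it into two
parts, a homogeneous space and a boundary. Such a variety is called almost
homogeneous. To classify these varieties, one has to find the homogeneous
spaces that occur, and then the boundaries that can be attached to them.

\bigskip
In dimension one the boundary is finite, and a single curve controls all the
possibilities. Indeed, a regular curve $U$ is open in a unique regular
projective curve $\widehat{U}$, its regular completion, and the normalization
of any curve containing $U$ as an open subset lies between $U$ and
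$\widehat{U}$. The difficulty over an imperfect field is that regular
completion does not commute with extension of scalars. The curve $\widehat{U}$
may fail to be smooth even when $U$ is homogeneous.

\bigskip
This phenomenon appears in the work of Maxwell Rosenlicht \cite{ROSFF} on
function fields with infinitely many automorphisms, and Peter Russell
\cite{RUS} related it to the forms of the additive group. Almost homogeneous
curves were classified by Vladimir Popov \cite{POP} when the ground field is
algebraically closed of characteristic zero. Bruno Laurent
\cite[Th.~1.1]{LAU} then treated seminormal curves over any field $k$,
describing their singularities by means of the pinchings of Daniel Ferrand
\cite{FER}. Our purpose is to give a simpler proof of his theorem, whose
numbering of the cases we keep.

\begin{theorem}[Laurent]\label{th_main}
Let a smooth connected algebraic group $G$ act on a seminormal curve $C$. For
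the action to be faithful and to make $C$ almost homogeneous, it is necessary
and sufficient that it be isomorphic to the natural action of one of the
following pairs.
\begin{enumerate}
\item\label{c1} Homogeneous curves:
  \begin{enumerate}
  \item\label{c1a} a smooth projective conic $C$, with $\Autgp{C}$;
  \item\label{c1b} the line $\A^1_k$, with its group
    $\G_{a,k}\rtimes\G_{m,k}$ of affine transformations;
  \item\label{c1c} a torsor under a form of $\G_{a,k}$, with that form;
  \item\label{c1d} a torsor under a form of $\G_{m,k}$, with that form;
  \item\label{c1e} a smooth projective curve $C$ of genus $1$, with
    $\Autgp{C}^\circ$.
  \end{enumerate}
\item\label{c2} Regular curves which are not homogeneous:
  \begin{enumerate}
  \item\label{c2a} $\PP^1_k$, with $\G_{a,k}\rtimes\G_{m,k}$;
  \item\label{c2b} the regular completion of a torsor under a form of
    $\G_{a,k}$, with that form;
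  \item\label{c2c} $\A^1_k$ or $\PP^1_k$, with $\G_{m,k}$;
  \item\label{c2d} a smooth projective conic, with the centralizer of a
    separable point of degree $2$.
  \end{enumerate}
\item\label{c3} Singular curves (these are not homogeneous):
  \begin{enumerate}
  \item\label{c3a} a curve of case \ref{c2b}, for a non-trivial form, whose
    point at infinity $\widetilde{P}$ has been pinched onto a point $P$ with
    $k\subseteq\kappa(P)\subsetneq\kappa(\widetilde{P})$, with the same group;
  \item\label{c3b} $\PP^1_k$ in which two rational points have been pinched
    onto one rational point, with their centralizer $\G_{m,k}$;
  \item\label{c3c} a conic of case \ref{c2d} whose point of degree $2$ has been
    pinched onto a rational point, with the same group.
  \end{enumerate}
\end{enumerate}
\end{theorem}

In case \ref{c3}, the natural action is the one for which the pinching morphism
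is equivariant.

\bigskip
Like Popov and Laurent, we start from the open orbit and its completion. The
proof in \cite{LAU}, the only one we know over an arbitrary field, is
simplified in three places.

First, the subgroups of $\PGL_2$ are found there through the solvability of
groups of small dimension and the conjugacy of Borel subgroups. We observe
instead that the closure in $\PP^3$ of a subgroup acting transitively on
$\PP^1$ contains the whole quadric of singular matrices
(Lemma \ref{lem_PGL}).

Second, one has to show that case \ref{c1b} has no twisted forms. This is done
in \cite{LAU} with Russell's results on forms of the affine line, a maximal
torus over the separable closure, and a L\"uroth argument. Here we write down a
coordinate: for a suitable basis $\xi,\eta$ of the Lie algebra, the quotient of
vector fields $\xi/[\xi,\eta]$ is an isomorphism from the open orbit onto
$\A^1_k$, in every characteristic (Theorem \ref{th_homogeneous}). Russell's
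results are not needed elsewhere either.

Third, we never lift an action to a normalization. We list the seminormal
curves containing the open orbit without reference to the group, and check that
the action extends uniquely to each of them
(Proposition \ref{prop_embeddings}). This removes the conductor square, its
equivariance, and the seminormality criterion of Greco and Traverso \cite{GT}.

\bigskip
The tools themselves are classical. The compactification $\PP^3$ of $\PGL_2$ is
used for instance in \cite{AF}, and quotients of vector fields on a line go
back to Sophus Lie \cite{LIE}. Other borrowed arguments are credited where they
occur. No result of \cite{LAU} is used. Its further results, on equivariant
Picard groups and on curves which are not seminormal, are not considered here.

\paragraph*{Notations and conventions.} We write $\kb$ for an algebraic closure
of $k$ and $k_s\subseteq\kb$ for the separable closure. Varieties are
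separated, of finite type and geometrically integral, and curves are
one-dimensional varieties. Closed subsets carry their reduced structure. A form
of an object is an object which becomes isomorphic to it over $\kb$. The smooth
projective conics are the forms of $\PP^1_k$. For a projective curve $X$, we
write $\Autgp{X}$ for its automorphism group scheme. The centralizer of a
closed subscheme is the subgroup scheme inducing the identity on it.

The letter $G$ always denotes a smooth connected algebraic group. An action
$\alpha:G\times C\to C$ is faithful if its scheme-theoretic kernel is trivial.
We call $C$ almost homogeneous if $(\alpha,\pr_2):G\times C\to C\times C$ is
dominant. We call it homogeneous if this morphism is surjective, that is, if
$C(\kb)$ is a single orbit, and a torsor if this morphism is an isomorphism.

Besides the basic theory of curves, we use the following textbook facts (see
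\cite{LIU,MIL}). Regularity and reducedness are preserved by taking the product
with a smooth scheme and by extending scalars to $k_s$. The $k_s$-points of a
smooth scheme are dense. Being smooth, proper or an isomorphism can be checked
over $\kb$. A rational map from a normal variety to a proper one is defined
outside a closed subset of codimension at least $2$. A homomorphism of
algebraic groups with trivial kernel is a closed immersion. Finally,
$\Autgp{\PP^1_k}=\PGL_{2,k}$, and every $\G_{a,k}$-torsor over $k$ is trivial
(the additive form of Hilbert's Theorem~90).


\section{Homogeneous curves and their completions}

\subsection{Open orbits}

Let $G$ act on a dense open subset $U$ of a curve $C$. A morphism
$G\times C\to C$ extending this action is unique and is itself an action, since
$G\times C$ and $G\times G\times C$ are integral and $C$ is separated. The two
actions then have the same kernel, since $U\times S$ is schematically dense in
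$C\times S$ for every $k$-scheme $S$. We use these remarks without further
mention.

\begin{lemma}\label{lem_orbit}
Let $\alpha$ be a non-trivial action of $G$ on a curve $C$. Then $C$ has a
unique dense open subset $U$ which is stable and homogeneous, called the open
orbit. It is smooth, and $G$ acts trivially on the closed subscheme
$C\setminus U$.
\end{lemma}

\begin{proof}
Let $F\subseteq G\times C$ be the closed subscheme where $\alpha=\pr_2$, and
let $U$ be the image of its complement under the open map $\pr_2$. As
$G\times C$ is reduced and $\alpha\neq\pr_2$, the set $U$ is not empty. The
scheme $G\times(C\setminus U)$ is reduced and lies in $F$ as a set, hence as a
scheme. So $G$ acts trivially on $C\setminus U$.

The points of $U(\kb)$ are exactly those which are not fixed by $G(\kb)$. The
orbit map of such a point is dominant, so its orbit has finite complement in
$C(\kb)$. Any two of these orbits meet, and therefore $U(\kb)$ is the only
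orbit which is not a point. Thus $U$ is stable, homogeneous and unique. It is
smooth because $U_{\kb}$ is homogeneous and has a smooth point.
\end{proof}

The next lemma is well known; see \cite[Th.~15]{ROS56}, \cite[Prop.~5]{DEM} and,
for forms of $\G_{a,k}$, \cite[\S 5]{RGT}. Our proof begins like the one in
\cite[\S 2.3]{LAU}, but concludes by translating the indeterminacy locus.

\begin{lemma}\label{lem_completion}
Every action of $G$ on a regular curve $U$ extends to $\widehat{U}$.
\end{lemma}

\begin{proof}
The curve $(\widehat{U})_{k_s}$ is regular. An extension over $k_s$ is unique,
hence Galois-invariant, hence defined over $k$. So we may suppose $k=k_s$.

Let $N$ be the closed subset where the rational map
$a:G\times\widehat{U}\dashrightarrow\widehat{U}$ given by the action is not
defined. It has codimension at least $2$, since $G\times\widehat{U}$ is regular
and $\widehat{U}$ is proper. The automorphism of $U$ given by $g\in G(k)$
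extends to an automorphism $\widehat{g}$ of $\widehat{U}$. The identity of
rational maps $a(gh,x)=\widehat{g}(a(h,x))$ shows that $N$ is stable under
$(h,x)\mapsto(gh,x)$. Now $G(k)$ is dense in $G_{\kb}$. If $N$ had a
$\kb$-point $(h,x)$, then $N_{\kb}$ would therefore contain
$G_{\kb}\times\{x\}$, which has codimension $1$. So $N$ is empty.
\end{proof}


\subsection{Subgroups of the projective linear group}

\begin{lemma}\label{lem_PGL}
Suppose that $k=\kb$ and that $G$ is a subgroup of $\PGL_{2,k}$.
\begin{enumerate}[label=\roman*)]
\item If $\PP^1_k$ is an orbit of $G$, then $G=\PGL_{2,k}$.
\item If $\A^1_k$ is an orbit of $G$, then $G=\G_{a,k}$ or
  $G=\G_{a,k}\rtimes\G_{m,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) In the projective space $\PP^3_k$ of $2\times2$ matrices, $\PGL_{2,k}$ is
the complement of the quadric $Q$ of matrices of rank one. The closure
$\overline{G}$ of $G$ has positive dimension, so it meets $Q$. A point of $Q$
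is determined by its image and its kernel, which are two points of $\PP^1_k$.
The map $M\mapsto gMh^{-1}$ moves the image by $g$ and the kernel by $h$. Hence
$G(k)\times G(k)$ is transitive on $Q(k)$. As it preserves $\overline{G}$, we
get $Q\subsetneq\overline{G}$. Since $\overline{G}$ is irreducible, it is equal
to $\PP^3_k$.

ii) The group $G$ fixes $\infty$, so it lies in $\G_{a,k}\rtimes\G_{m,k}$. If it
contains $\G_{a,k}$, we conclude by dimension. If not, $G\cap\G_{a,k}$ is
finite. The commutator map $G\times G\to G\cap\G_{a,k}$ is then constant, so
$G$ is commutative. Moreover, some element of $G(k)$ is not a translation. It
has exactly one fixed point in $\A^1_k$, and by commutativity $G$ fixes this
point, a contradiction.
\end{proof}


\subsection{Classification of homogeneous curves}

If $G$ acts on a smooth curve $Y$, an element of
$\Lie G\subseteq G(k[\varepsilon]/(\varepsilon^2))$ acts by an automorphism
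which is the identity modulo $\varepsilon$, that is, by a vector field. The
resulting linear map $\Lie G\to H^0(Y,T_Y)$ commutes with field extensions, and
is injective if the action is faithful. Likewise
$\Lie\Autgp{Y}=H^0(Y,T_Y)$ when $Y$ is projective. We begin with the classical
count of the zeros of a vector field (compare \cite[\S 7.1]{BRI}).

\begin{proposition}\label{prop_geometric}
Suppose that $k=\kb$, and let $U$ be a homogeneous curve on which $G$ acts
faithfully. Then either $U$ is smooth and projective of genus $1$ and
$G=\Autgp{U}^\circ$, or $(U,G)$ is isomorphic to one of
\[
(\PP^1_k,\PGL_{2,k}),\qquad (\A^1_k,\G_{a,k}\rtimes\G_{m,k}),\qquad
(\A^1_k,\G_{a,k}),\qquad (\A^1_k\setminus\{0\},\G_{m,k}).
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem_orbit} and \ref{lem_completion}, $U$ is smooth and $G$ is a
subgroup of $\Autgp{\widehat{U}}$ which fixes each of the $r$ points of
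$\widehat{U}\setminus U$. A non-zero element of $\Lie G$ gives a non-zero
vector field vanishing at these points. If $g$ is the genus of $\widehat{U}$,
it follows that
\[
r\leq\deg T_{\widehat{U}}=2-2g.
\]
If $g=1$, then $U=\widehat{U}$ and
$1\leq\dim G\leq\dim\Autgp{U}\leq\dim H^0(U,T_U)\leq1$. So $\Autgp{U}$ is smooth
of dimension $1$, and $G$ is its neutral component. If $g=0$, then $r\leq2$,
and $U$ is $\PP^1_k$, $\A^1_k$ or $\A^1_k\setminus\{0\}$ in a suitable
coordinate. Lemma \ref{lem_PGL} settles the first two cases. In the third, $G$
lies in the centralizer $\G_{m,k}$ of $\{0,\infty\}$, so is equal to it.
\end{proof}

We now return to an arbitrary field, and determine the homogeneous curves
together with their points at infinity.

\begin{theorem}\label{th_homogeneous}
Let $U$ be a homogeneous curve on which $G$ acts faithfully, and set
$D=\widehat{U}\setminus U$. Then one of the following holds.
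\begin{enumerate}[label=(\alph*)]
\item $U$ is a smooth projective conic, $G=\Autgp{U}$ and $D=\emptyset$.
\item $(U,G)\simeq(\A^1_k,\G_{a,k}\rtimes\G_{m,k})$ and $D$ is a rational
  point.
\item $G$ is a form of $\G_{a,k}$, $U$ is a torsor and $D$ is a single point,
  which is rational if $G\simeq\G_{a,k}$.
\item $G$ is a form of $\G_{m,k}$ and $U$ is a torsor. Moreover $\widehat{U}$
  is a smooth conic, $D$ is \'etale of degree $2$ over $k$, and $G$ is the
  centralizer of $D$ in $\Autgp{\widehat{U}}$.
\item $U$ is smooth and projective of genus $1$, $G=\Autgp{U}^\circ$ and
  $D=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem_orbit} and \ref{lem_completion}, $G$ is a subgroup of the
centralizer of $D$ in $\Autgp{\widehat{U}}$. We go through the five
possibilities for $(U_{\kb},G_{\kb})$ given by
Proposition \ref{prop_geometric}.

\medskip
\emph{Cases (a) and (e).} If $U_{\kb}$ is projective, so is $U$. The morphism
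$G\to\Autgp{U}$ in genus $0$, or $G\to\Autgp{U}^\circ$ in genus $1$, is an
isomorphism because it is one over $\kb$.

\medskip
\emph{Case (b).} Suppose that $U_{\kb}=\Spec\kb[t]$ and that $G_{\kb}$ is the
group of all affine transformations. Its Lie algebra is spanned by the vector
fields $\partial_t$ and $t\partial_t$. Take a $k$-basis $\xi,\eta$ of $\Lie G$,
viewed as vector fields on $U$. Over $\kb$ we have
\[
\xi=(at+b)\,\partial_t,\qquad \eta=(ct+d)\,\partial_t,\qquad
[\xi,\eta]=(bc-ad)\,\partial_t,
\]
with $bc-ad\neq0$. After exchanging $\xi$ and $\eta$ if necessary, $a\neq0$.
The vector field $[\xi,\eta]$ is defined over $k$ and vanishes nowhere on $U$,
so $\xi=s\,[\xi,\eta]$ for some $s\in\OO(U)$. Over $\kb$, this function is
\[
s=\frac{at+b}{bc-ad}.
\]
Hence $s:U\to\A^1_k$ is an isomorphism. Thus
$(\widehat{U},D)\simeq(\PP^1_k,\infty)$, and $G$ is a two-dimensional subgroup
of the centralizer $\G_{a,k}\rtimes\G_{m,k}$ of $\infty$, so is equal to it.

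\medskip
In the two remaining cases $U$ is a torsor, because it is one over $\kb$.

\medskip
\emph{Case (c).} Suppose that $G_{\kb}\simeq\G_{a,\kb}$. The inclusion of
$U_{\kb}\simeq\A^1_{\kb}$ in $(\widehat{U})_{\kb}$ extends to a surjective
morphism $\PP^1_{\kb}\to(\widehat{U})_{\kb}$, so $D$ has at most one point. It
is not empty, as $U$ is not proper. If $G\simeq\G_{a,k}$, the torsor $U$ is
trivial, so $(\widehat{U},D)\simeq(\PP^1_k,\infty)$.

\medskip
\emph{Case (d).} Suppose that there is an isomorphism
$\chi:G_{\kb}\to\G_{m,\kb}$. The assertions on $\widehat{U}$, $D$ and $G$ can be
checked over $k_s$, where $\widehat{U}$ remains regular and $D$ remains
reduced. So we may suppose $k=k_s$.

We recall the standard reason why $\chi$ is then defined over $k$ (compare
\cite[8.11]{BOR}). View $\chi$ as an element of $\OO(G)\otimes_k\kb$. Since
$\kb/k$ is purely inseparable, $\chi^q\in\OO(G)$ for some $q\geq1$. The
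morphism $[q]:G\to G$, $g\mapsto g^q$, is dominant, so the endomorphism $[q]^*$
of $\OO(G)$ has a $k$-linear left inverse. Extending it to $\kb$ and applying
it to $[q]^*\chi=\chi^q$ gives $\chi\in\OO(G)$.

Thus $G\simeq\G_{m,k}$. The torsor $U$ is smooth, so it has a rational point
and is trivial. Hence $(\widehat{U},D)\simeq(\PP^1_k,\{0,\infty\})$, and $G$ is
the centralizer of $D$.
\end{proof}


\section{Seminormal curves}

\subsection{Pinchings and seminormality}

No group appears in this subsection. We need only the simplest case of
Ferrand's construction \cite{FER}, for which we give direct proofs. Let
$\widetilde{C}$ be a regular curve, $E\subset\widetilde{C}$ a finite reduced
closed subscheme, $B\subseteq\OO(E)$ a $k$-subalgebra and $Z=\Spec B$.

\begin{definition}\label{def_pinching}
A pinching of $E$ onto $Z$ is a finite morphism $\nu:\widetilde{C}\to C$ to a
curve containing $Z$ as a closed subscheme, which restricts to the natural
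surjection $E\to Z$ and to an isomorphism
$\widetilde{C}\setminus E\to C\setminus Z$, and which satisfies
\begin{equation}\label{eq_pinching}
\OO_C=\{f\in\nu_*\OO_{\widetilde{C}} \mid f|_E\in\OO_Z\}.
\end{equation}
\end{definition}

A pinching always exists. Choose an affine open subset $\Spec R$ of
$\widetilde{C}$ containing $E$. Let $I\subseteq R$ be the ideal of $E$, and
$A\subseteq R$ the preimage of $B$. As $A$ has finite codimension, $R$ is
finite over $A$, and $A$ is finitely generated by the Artin--Tate lemma. We
have $A/I=B$, and $A_f=R_f$ for all $f\in I$. So we can glue $\Spec A$ and
$\widetilde{C}\setminus E$ along $(\Spec R)\setminus E$ to obtain $C$ and
$\nu$. Since $\nu$ is finite and surjective and
$\OO_C\subseteq\nu_*\OO_{\widetilde{C}}$, the scheme $C$ is separated and
geometrically integral. Note that $\nu$ is the normalization of $C$, and that
$C$ is regular if and only if $B=\OO(E)$.

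\begin{lemma}\label{lem_pushout}
Let $\nu:\widetilde{C}\to C$ be a pinching of $E$ onto $Z$, and $T$ a variety.
Then $T\times C$ is the pushout of
$T\times\widetilde{C}\leftarrow T\times E\to T\times Z$ in the category of
locally ringed spaces.
\end{lemma}

\begin{proof}
The map $\id_T\times\nu$ is closed and surjective, and the only points it
identifies are those identified by the surjection $T\times E\to T\times Z$. So
$T\times C$ is the pushout as a topological space. By \eqref{eq_pinching}, the
sequence
\[
0\to\OO_C\to\nu_*\OO_{\widetilde{C}}\oplus\OO_Z\to\nu_*\OO_E
\]
is exact, and it remains so after the flat base change $T\times C\to C$. Hence
$T\times C$ is the pushout as a ringed space. A morphism from $T\times C$ to a
locally ringed space is local as soon as its composite with the surjection
$\id_T\times\nu$ is local.
\end{proof}

Taking $T=\Spec k$ shows that $C$ is determined by $(\widetilde{C},E,B)$, and
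that Definition \ref{def_pinching} agrees with the definition by a pushout used
in \cite{FER,LAU}.

\bigskip
A curve $C$ is seminormal if every integral bijective morphism $C'\to C$, with
$C'$ reduced and noetherian, which induces isomorphisms on all residue fields,
is an isomorphism. The following lemma is the one-dimensional case of Carlo
Traverso's description of seminormality \cite{TRA}.

\begin{lemma}\label{lem_seminormal}
Let $C$ be a curve with normalization $\nu:\widetilde{C}\to C$, and $U$ a dense
regular open subset. Give $Z=C\setminus U$ and $E=\nu^{-1}(Z)$ their reduced
structures. Then $C$ is seminormal if and only if $\nu$ is a pinching of $E$
onto $Z$.
\end{lemma}

\begin{proof}
We have $\OO(Z)\subseteq\OO(E)$, and only \eqref{eq_pinching} is in question.
Its right-hand side is a coherent $\OO_C$-algebra $\OO^+$, which defines finite
surjections $\widetilde{C}\to C^+\to C$. They are isomorphisms over $U$. The
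surjection $\OO^+\to\OO_Z$ embeds $Z$ in $C^+$ as the image of $E$, that is, as
the complement of $U$. So $C^+\to C$ is bijective with trivial residue field
extensions. If $C$ is seminormal, then $\OO_C=\OO^+$.

Conversely, let $\pi:C'\to C$ be as in the definition of seminormality. It is a
homeomorphism, so $C'$ is integral with the same function field as $C$. Hence
$\pi_*\OO_{C'}\subseteq\nu_*\OO_{\widetilde{C}}$, and $\nu$ factors through
$\pi$. The scheme $E$ maps to the reduced preimage of $Z$ in $C'$, which $\pi$
identifies with $Z$. Thus $\OO_C\subseteq\pi_*\OO_{C'}\subseteq\OO^+$. If
$\OO_C=\OO^+$, the affine morphism $\pi$ is therefore an isomorphism.
\end{proof}


\subsection{Classification of seminormal curves with a dense orbit}

Let $U$ be a curve which is homogeneous under $G$, and
$D=\widehat{U}\setminus U$. For a subset $E\subseteq D$ and a $k$-subalgebra
$B\subseteq\OO(E)$, let $C(E,B)$ be the curve obtained from the open subset
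$U\cup E$ of $\widehat{U}$ by pinching $E$ onto $\Spec B$.

\begin{proposition}\label{prop_embeddings}
The seminormal curves containing $U$ as an open subscheme are exactly the
curves $C(E,B)$. The action of $G$ on $U$ extends uniquely to each of them, and
the pinching morphism is equivariant.
\end{proposition}

\begin{proof}
Let $C$ be a curve containing $U$ as an open subscheme. Its normalization
$\widetilde{C}$ is a regular curve containing $U$, so the regular completion of
$\widetilde{C}$ is $\widehat{U}$. Thus $\widetilde{C}=U\cup E$ for some
$E\subseteq D$, and the first assertion follows from
Lemma \ref{lem_seminormal}.

Now let $C=C(E,B)$ and $Z=\Spec B$. By Lemmas \ref{lem_completion} and
\ref{lem_orbit}, $G$ acts on $\widehat{U}$, and trivially on $D$. So it acts on
$\widetilde{C}=U\cup E$, and the two morphisms
\[
G\times\widetilde{C}\longrightarrow\widetilde{C}\xrightarrow{\ \nu\ }C,
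\qquad
G\times Z\xrightarrow{\ \pr_2\ }Z\longrightarrow C
\]
agree on $G\times E$. By Lemma \ref{lem_pushout} they define a morphism
$G\times C\to C$, which is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Suppose that the action is faithful and that $C$ is almost homogeneous. The
action is not trivial, so there is an open orbit $U$, on which $G$ acts
faithfully. Theorem \ref{th_homogeneous} describes $U$, $G$ and $D$. By
Proposition \ref{prop_embeddings}, $C$ is some $C(E,B)$ with its natural
action. If $E$ is empty, then $C=U$ and we are in case \ref{c1}.

Suppose that $E$ is not empty. Then $C$ is not homogeneous, and it is regular
exactly when $B=\OO(E)$. As $D\neq\emptyset$, we are in case (b), (c) or (d) of
Theorem \ref{th_homogeneous}.
\begin{itemize}
\item In case (b), $\OO(D)=k$. So $E=D$ and $B=k$, which is case \ref{c2a}.
\item In case (c), $E=D$ is a point $\widetilde{P}$, and $B$ is a field between
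  $k$ and $\kappa(\widetilde{P})$. If $B=\kappa(\widetilde{P})$, we get case
  \ref{c2b}. Otherwise $\widetilde{P}$ is not rational, so
  $G\not\simeq\G_{a,k}$, and we get case \ref{c3a}.
\item In case (d) with $\OO(D)=k\times k$, the conic has rational points, so
  $(\widehat{U},D,G)\simeq(\PP^1_k,\{0,\infty\},\G_{m,k})$. If $B=\OO(E)$, then
  $C$ is $\A^1_k$ or $\PP^1_k$, which is case \ref{c2c}. Otherwise $E=D$ and
  $B=k$, which is case \ref{c3b}.
\item In case (d) with $\OO(D)$ a separable quadratic field extension, $E=D$
  and $B$ is $\OO(D)$ or $k$. These are the cases \ref{c2d} and \ref{c3c}.
\end{itemize}

Conversely, in case \ref{c1} the group is smooth and connected, and acts
faithfully and transitively, as one sees over $\kb$. For \ref{c1e}, note that
$C_{\kb}$ is an elliptic curve, whose group of translations is
$\Autgp{C_{\kb}}^\circ$ by Proposition \ref{prop_geometric}. In cases \ref{c2}
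and \ref{c3}, the curve is by definition of the form $C(E,B)$, where $U$ is
$\A^1_k$, a $G$-torsor, or the complement of the given point of degree $2$ in a
conic. In the last situation $(U,G)$ becomes
$(\A^1_{\kb}\setminus\{0\},\G_{m,\kb})$ over $\kb$. So in every case $U$ is
homogeneous under a faithful action of the smooth connected group $G$. By
Proposition \ref{prop_embeddings}, the curve $C(E,B)$ is seminormal and the
action extends to it. This action is faithful and has the dense orbit $U$.
\end{proof}


\end{document}
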